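\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of Shcherbina's theorem on Kobayashi and Bergman metrics for model domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $\A=\{(z,u+iv)\in\C^2: v>F(z,u)\}$ be pseudoconvex, with $F$ continuous. Shcherbina showed that Kobayashi hyperbolicity, Brody hyperbolicity, the existence of the Bergman metric and the emptiness of the core all hold for $\A$, unless $\partial\A$ is a union of translates of one entire graph, in which case they all fail. We give a short proof that uses the maximum principle in place of polynomial hulls and Levi flat hypersurfaces. The main observation is that the values of the bounded plurisubharmonic functions at a point of $\A$ determine the shape of the fibre of $\A$ through that point.

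\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with invariant metrics on \emph{model domains}, by which we mean pseudoconvex domains
\[
\A=\{(z,w)\in\C^2: v>F(z,u)\},\qquad w=u+iv,
\]
where $F:\C\times\R\to\R$ is continuous. Domains of this kind arise as limits in the scaling method and as local models at boundary points of finite type. Several special classes have been examined in detail (see, for instance, \cite{BF,CKO,AGK}). The general case was settled by Shcherbina \cite{Sh2}, and our aim is to give a simpler proof of his result. We write $\Gamma(H)$ for the graph of a function $H$.

\begin{maintheorem}[Shcherbina]
For a model domain $\A\subset\C^2$, each of the following statements implies all the others.
\begin{enumerate}
\item[(1)] $\A$ is Kobayashi hyperbolic.
\item[(2)] $\A$ is Brody hyperbolic.
\item[(3)] The Bergman metric of $\A$ exists.
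\item[(4)] There is a bounded smooth strictly plurisubharmonic function on $\A$; equivalently, the core $\mathfrak c(\A)$ is empty.
\item[(5)] There is no pair consisting of an entire function $H$ and a continuous function $\Theta:\R\to\R$ for which
\[
\partial\A=\bigcup_{t\in\R}\Gamma\bigl(H+t+i\Theta(t)\bigr).
\]
\end{enumerate}
\end{maintheorem}

The substance of the theorem is the implication (5)$\Rightarrow$(4). The proof in \cite{Sh2}, which is the only one we know of, rests on the description of polynomial hulls of continuous graphs in \cite{Sh1}. It fills the graph of $F$ over larger and larger balls by Levi flat hypersurfaces, estimates the size of their leaves, passes to limit leaves, and shows that a lowest limit leaf is unique, proper, single-sheeted and simply connected.

None of these steps is needed here. We first show that two points at which all bounded continuous plurisubharmonic functions agree see the same fibre of $\A$, up to the translation that matches the two points (Lemma \ref{shape}). If (4) fails, there is a set $E$ of such points that obeys the maximum principle. Either $E$ is a graph over part of the $z$-plane, or the boundary of the common fibre is periodic. In each case a few lines of function theory in one variable produce an entire graph in $\A$, and then Lemma \ref{shape} and Liouville's theorem show that (5) fails.

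Several ideas are borrowed. The core was introduced by Harz, Shcherbina and Tomassini \cite{HST1}. Its decomposition into pseudoconcave sets on which bounded plurisubharmonic functions are constant is due to them in dimension two \cite{HST2}, and to Poletsky and Shcherbina \cite{PS} and S{\l}odkowski \cite{Sl2} in general. Our Lemma \ref{Emax} is a case of \cite[Theorem 4.5]{PS}; we include a brief proof, based like theirs on gluing by a maximum. Gaussier and Shcherbina \cite{GS} used this decomposition to show that certain special domains have empty core. Fibrewise maxima of plurisubharmonic functions are a standard tool in the theory of analytic multifunctions \cite{Sl1}, and the first half of the proof of Proposition \ref{graph} is a form of Hartogs' theorem on pseudoconcave graphs \cite{Ha}. The combination of a vertical slit with Liouville's theorem appears in \cite[Lemma 13]{Sh2}, and the routine implications in Section \ref{final} are handled as in that paper. What we add is the recovery of the whole fibre from bounded plurisubharmonic functions, and the resulting dichotomy for $E$.

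The restriction to $\C^2$ is necessary: \cite{GS} contains a Kobayashi hyperbolic domain of the same type in $\C^3$ whose core is not empty.

\section{Preliminaries}

We abbreviate ``plurisubharmonic'' to ``psh'' and put $\pi(z,w)=z$. A continuous function $\phi$ is \emph{strictly psh near a point} if $\phi-\eps(|z|^2+|w|^2)$ is psh near that point for some $\eps>0$. A domain is \emph{Brody hyperbolic} if every holomorphic map from $\C$ into it is constant.

\begin{definition}
The \emph{core} $\mathfrak c(\A)$ consists of the points of $\A$ at which no smooth psh function on $\A$ that is bounded above has a positive definite Levi form.
\end{definition}

We quote three results. The first two serve only to pass from a bounded continuous strictly psh function to statements (1)--(4).

\begin{theorem}[Richberg \cite{Ri}]\label{richberg}
If $\phi$ is continuous and strictly psh on a domain, then there is a smooth strictly psh function $\tilde\phi$ on that domain with $|\tilde\phi-\phi|\le1$.
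\end{theorem}

\begin{theorem}[Sibony {\cite[Theorem 3]{Si}}; Chen--Zhang {\cite[Theorem 1 and Observation 2]{CZ}}]\label{metrics}
A pseudoconvex domain in $\C^n$ that carries a bounded smooth strictly psh function is Kobayashi hyperbolic, and its Bergman metric exists.
\end{theorem}

\begin{theorem}[Rad\'o; see {\cite[Chapter 12]{Ru}}]\label{rado}
A continuous function on a disc that is holomorphic off its zero set is holomorphic on the whole disc.
\end{theorem}

\begin{definition}
A closed set $Y\subset\C^2$ is a \emph{local maximum set} if
\[
\sup_{Y\cap W}\rho\le\sup_{Y\cap\partial W}\rho
\]
for every bounded open set $W$ and every continuous psh function $\rho$ defined near $Y\cap\overline W$. Here $\sup\emptyset=-\infty$.
\end{definition}

If $Y$ is not a local maximum set, then there are a bounded open set $W$, a point $q\in Y\cap W$ and a smooth strictly psh function $\rho$ near $\overline W$ such that
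\begin{equation}\label{fail}
\rho(q)>0,\qquad \rho<0\ \text{ on } Y\cap\partial W,
\end{equation}
and $\overline W$ can be taken inside any given neighbourhood of $Y$. To see this, start from a pair $(W,\rho)$ that violates the definition. Intersect $W$ with a small neighbourhood of $Y\cap\overline W$, which adds no points to $Y\cap\partial W$. Then smooth $\rho$ by convolution, and add a small multiple of $|z|^2+|w|^2$ and a suitable constant.

The following lemma is classical (see \cite{Sl1}), and for model domains its proof is immediate.

\begin{lemma}\label{Xmax}
The set $X=\C^2\setminus\A$ is a local maximum set.
\end{lemma}

\begin{proof}
Otherwise take $W,\rho,q$ as in \eqref{fail}, with $q$ a maximum point of $\rho$ on $X\cap\overline W$. The zero set of the Levi polynomial of $\rho$ at $q$ contains a small closed analytic disc centred at $q$, on which $\rho>\rho(q)$ except at the centre. So the disc lies in $\A$ except for its centre $q\in\partial\A$. Its translates by $(0,it)$, $0<t\le1$, lie in $\A$, and their boundaries stay in a compact subset of $\A$, while their centres tend to $q$ as $t\to0$. This contradicts the continuity principle.
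\end{proof}

\section{Construction of the set $E$}

Let $\PP$ be the family of nonnegative bounded continuous psh functions on $\A$. For $q=(z,u+iv)\in\A$, the fibre of $\A$ as seen from $q$ is
\[
\Omega_q=\{a\in\C: q+(0,a)\in\A\}=\{s+it: t>F_q(s)\},\qquad F_q(s)=F(z,u+s)-v .
\]
Every $\Omega_q$ contains the segment $S=[0,i]$. This is the source of the bounded functions in the next lemma.

\begin{lemma}\label{shape}
If $p,q\in\A$ and $\phi(p)=\phi(q)$ for all $\phi\in\PP$, then $F_p=F_q$.
\end{lemma}

\begin{proof}
Suppose that $F_p\ne F_q$. By symmetry we may assume that there is a point $a\in\Omega_p\setminus\Omega_q$. Intersecting $\Omega_p$ with a suitable large rectangle, we get a Jordan domain $G$ with $S\cup\{a\}\subset G\subset\Omega_p$. Let $h:\C\to[0,1]$ be the continuous function that equals $1$ on $S$, vanishes off $G$ and is harmonic on $G\setminus S$. It is positive on $G$ and subharmonic on $\C\setminus S$. Define
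\[
\phi(z,w)=\max\{h(\zeta-w):(z,\zeta)\in X\},\qquad (z,w)\in\A .
\]
Thus $\phi(x)$ is the maximum of $h$ on $\C\setminus\Omega_x$. In particular $0\le\phi\le1$ and $\phi(p)=0<h(a)\le\phi(q)$. It remains to check that $\phi$ is continuous and psh.

The maximum is taken over $\zeta=s+i(F(z,s)-t)$ with $s\in\R$ and $t\ge0$. When $(z,w)$ stays in a compact set, $h(\zeta-w)$ vanishes for $(s,t)$ outside a fixed compact set. Hence $\phi$ is continuous.

Note that $\zeta-w\notin S$ whenever $(z,w)\in\A$ and $(z,\zeta)\in X$. So on a line $z=\mathrm{const}$ the function $\phi$ is a continuous supremum of subharmonic functions, and is subharmonic. Any other complex line has the form $w=\ell(z)$. Let $D$ be a disc such that $(z,\ell(z))\in\A$ for $z\in\overline D$, and let $P$ be a harmonic polynomial with $\phi(z,\ell(z))\le P(z)$ on $\partial D$. Then $P\ge0$ on $\overline D$. The function
\[
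\rho(z,\zeta)=h(\zeta-\ell(z))-P(z)
\]
is psh near $X\cap(\overline D\times\C)$. On this set it is nonpositive where $z\in\partial D$, and also where $|\zeta|$ is large. By Lemma \ref{Xmax}, applied to $W=D\times\{|\zeta|<N\}$ for large $N$, it is nonpositive on the whole set. This says that $\phi(z,\ell(z))\le P(z)$ in $D$, so $\phi$ is subharmonic on the line.
\end{proof}

Since $\partial\A$ is the graph of $F$, the representation of $\partial\A$ in statement (5) is equivalent to the identity
\begin{equation}\label{product}
F(z,\Re H(z)+t)=\Im H(z)+\Theta(t),\qquad z\in\C,\ t\in\R .
\end{equation}

\begin{lemma}\label{liouville}
If $\A$ contains the graph of an entire function $H$, then statement {\rm(5)} fails.
\end{lemma}

\begin{proof}
By Liouville's theorem for subharmonic functions, every $\phi\in\PP$ is constant on $\Gamma(H)$. By Lemma \ref{shape}, $F_q$ is one and the same function $\Theta$ for all $q\in\Gamma(H)$. This is \eqref{product}.
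\end{proof}

From here to the end of Section \ref{periodic} we assume that
\begin{equation}\tag{$*$}\label{star}
\text{there is a point $p\in\A$ near which no function in $\PP$ is strictly psh.}
\end{equation}
Our goal is to find an entire graph in $\A$. Put $\Theta=F_p$ and
\[
E=\{q\in\A:\ \phi(q)=\phi(p)\text{ for all }\phi\in\PP\}.
\]
Lemma \ref{shape} gives
\begin{equation}\label{profile}
F(z,s)=v+\Theta(s-u)\qquad\text{for all }(z,u+iv)\in E,\ s\in\R .
\end{equation}
In particular $v-F(z,u)$ is a positive constant on $E$. So $E$, which is closed in $\A$, is closed in $\C^2$.

\begin{lemma}\label{Emax}
$E$ is a local maximum set.
\end{lemma}

\begin{proof}
Otherwise take $W,\rho,q$ as in \eqref{fail}, with $\overline W\subset\A$. The compact set $K=\partial W\cap\{\rho\ge0\}$ is disjoint from $E$. Hence there are $\phi_1,\dots,\phi_m\in\PP$ such that, with $c_j=\phi_j(p)\ge0$, the function $\sigma=\sum(\phi_j-c_j)^2$ is positive on $K$. Then $\eps\rho<\sigma$ on all of $\partial W$ for some $\eps>0$. Let $\Phi=\sum\phi_j^2\in\PP$, and observe that $\Phi-\sigma=\sum(2c_j\phi_j-c_j^2)$ is psh. Therefore
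\[
\Psi=\begin{cases}\max\{\Phi,\ \Phi-\sigma+\eps\rho\}&\text{on }W,\\ \Phi&\text{on }\A\setminus W\end{cases}
\]
belongs to $\PP$. Both $\Psi$ and $\Phi$ are constant on $E$, and $\sigma(q)=0$, so
\[
\Psi(p)-\Phi(p)=\Psi(q)-\Phi(q)=\eps\rho(q)>0 .
\]
It follows that $p\in W$ and that $\Psi=(\Phi-\sigma)+\eps\rho$ near $p$. Thus $\Psi$ is strictly psh near $p$, contrary to \eqref{star}.
\end{proof}

To deal with unbounded fibres we need one auxiliary function. Given a disc $D\subset\C_z$, choose a real $C$ with $F(z,0)\ge-C$ on $\overline D$. Then $C-iw\notin(-\infty,0]$ for all $(z,w)\in\A$ with $z\in\overline D$. Using the principal square root, put
\[
g_D(w)=\frac1{1+\sqrt{C-iw}},\qquad C-iw\notin(-\infty,0].
\]
This function is holomorphic, $\Re g_D>0$, $|g_D|<1$, and $g_D(w)\to0$ as $w\to\infty$.

\begin{lemma}\label{disc}
Let $D\subset\C_z$ be an open disc and $O\subset\C_w$ an open set, possibly the whole plane. Assume that $E$ meets $D\times O$ and does not meet $\overline D\times\partial O$, and put $E'=E\cap(\overline D\times O)$.
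\begin{enumerate}
\item[(a)] $\pi(E')$ is dense in $\overline D$.
\item[(b)] If $U:\overline D\to\R$ is continuous, $\eta$ is pluriharmonic on $\C^2$, and $U(z)=\eta(z,w)$ for all $(z,w)\in E'$, then $U$ is harmonic in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be continuous and psh near $E'$, and bounded above on $E'$. Apply Lemma \ref{Emax} to $\rho+\eps\log|g_D(w)|$ and $W=D\times(O\cap\{|w|<N\})$. Every point of $E\cap\partial W$ lies in $E'$ and has $z\in\partial D$ or $|w|=N$. Letting $N\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{PL}
\sup_{E'}\rho=\sup_{E'\cap\pi^{-1}(\partial D)}\rho .
\end{equation}

(a) The closure $A$ of $\pi(E')$ meets $D$. If it does not contain $D$, there is a point $z_1\in D\cap\partial A$. Choose $z_2\in D\setminus A$ so near $z_1$ that $|z_2-z_1|<\operatorname{dist}(z_2,\partial D)$. Then $\rho=-\log|z-z_2|$ violates \eqref{PL}.

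(b) For a harmonic polynomial $P(z)$, apply \eqref{PL} to $\pm(\eta-P)$. In view of (a), this gives $\max_{\overline D}|U-P|=\max_{\partial D}|U-P|$. The right side can be made arbitrarily small, so $U$ is a uniform limit of harmonic polynomials on $\overline D$.
\end{proof}

\section{The case when $\pi$ is injective on $E$}

\begin{proposition}\label{graph}
If $\pi$ is injective on $E$, then $E$ is the graph of an entire function.
\end{proposition}

\begin{proof}
Write $E=\Gamma(f)$, where $f$ is defined on the nonempty set $Z=\pi(E)$. Let $z_1\in Z$ and $O=\{|w-f(z_1)|<1\}$. Since $E$ is closed, it misses $\overline D\times\partial O$ for a small disc $D$ centred at $z_1$. The set $E'=E\cap(\overline D\times O)$ is then compact, so $\pi(E')=\overline D$ by Lemma \ref{disc}(a). Thus $f$ is defined on $\overline D$, and is continuous there because its graph $E'$ is compact. Lemma \ref{disc}(b), applied to the real and imaginary parts of $w$ and $zw$, shows that $f$ and $zf$ are harmonic in $D$. Hence $4\,\partial f/\partial\bar z=\Delta(zf)-z\Delta f=0$. We have shown that $Z$ is open and $f$ is holomorphic.

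Now let $D$ be any disc that meets $Z$. Since $E$ is closed, $f(z)\to\infty$ as $z$ tends to a point of $\partial Z$. So the function equal to $g_D\circ f$ on $D\cap Z$ and to $0$ on $D\setminus Z$ is continuous. By Theorem \ref{rado} it is holomorphic. Its real part is nonnegative on $D$ and positive on $D\cap Z$, hence positive on $D$. Therefore $D\subset Z$, and so $Z=\C$.
\end{proof}

\section{The case when $\pi$ is not injective on $E$}\label{periodic}

\begin{proposition}\label{nongraph}
If $\pi$ is not injective on $E$, then $\A$ contains the graph of an entire function.
\end{proposition}

\begin{proof}
Let $(z_1,u_1+iv_1)$ and $(z_1,u_2+iv_2)$ be distinct points of $E$. By \eqref{profile},
\[
v_1+\Theta(s-u_1)=v_2+\Theta(s-u_2)\qquad\text{for all }s\in\R .
\]
This forces $u_1\ne u_2$, say $\alpha=u_2-u_1>0$. With $\kappa=(v_2-v_1)/\alpha$, the same identity says that $\theta(s)=\Theta(s)-\kappa s$ has period $\alpha$. Now \eqref{profile} reads
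\begin{equation}\label{per}
F(z,s)=(v-\kappa u)+\kappa s+\theta(s-u)\qquad\text{for all }(z,u+iv)\in E,\ s\in\R .
\end{equation}
Consider the continuous function
\[
U(z)=\frac1\alpha\int_0^\alpha\bigl(F(z,s)-\Theta(s)\bigr)\,ds,\qquad z\in\C .
\]
By \eqref{per} and the periodicity of $\theta$, we have $U(z)=v-\kappa u$ on $E$. Apply Lemma \ref{disc} with $O=\C$ to arbitrarily large discs containing $\pi(p)$. It shows that $\pi(E)$ is dense in $\C$ and that $U$ is harmonic on $\C$. By \eqref{per} again,
\[
F(z,s)\le U(z)+\kappa s+\max\theta
\]
for all $s\in\R$ and $z\in\pi(E)$, hence for all $z\in\C$ by continuity. Choose an entire function $H$ with $\Im\bigl((1-i\kappa)H\bigr)=U+\max\theta+1$. Then
\[
F(z,\Re H(z))\le U(z)+\kappa\Re H(z)+\max\theta=\Im H(z)-1 ,
\]
that is, $\Gamma(H)\subset\A$.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

\begin{proof}
Suppose that (5) holds. By Lemma \ref{liouville}, $\A$ contains no entire graph, so Propositions \ref{graph} and \ref{nongraph} show that \eqref{star} is false. Hence there is a sequence $\phi_j\in\PP$, with $\phi_j\le1$, such that near each point of $\A$ some $\phi_j$ is strictly psh. The sum $\sum2^{-j}\phi_j$ is bounded, continuous and strictly psh. Theorem \ref{richberg} provides a bounded smooth strictly psh function on $\A$, and in particular $\mathfrak c(\A)=\emptyset$. This is (4). Theorem \ref{metrics} gives (1) and (3). Finally, (1) implies (2), because the Kobayashi pseudodistance vanishes along every entire curve.

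Suppose that (5) fails. By \eqref{product}, the automorphism $(z,w)\mapsto(z,w-H(z))$ of $\C^2$ maps $\A$ onto $\C\times\Sigma$, where $\Sigma=\{v>\Theta(u)\}$. This product is a union of complex lines $\C\times\{w\}$, so (2) and (1) fail. A psh function that is bounded above is constant on each of these lines. Hence $\mathfrak c(\A)=\A$, and both forms of (4) fail. A square integrable holomorphic function on $\C\times\Sigma$ is square integrable on almost every line, by Fubini's theorem, and therefore vanishes identically. So the Bergman kernel is zero and (3) fails.
\end{proof}

\begin{remark}
Once the theorem is proved, one sees that $E$ is always a single graph, because bounded harmonic functions separate the points of $\Sigma$. Lemma \ref{shape} alone cannot show this. For example, if $F$ does not depend on $u$, then $F_q$ is the same for all points $q$ of a level set of $v-F(z)$. This is why Section \ref{periodic} is needed.
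\end{remark}

\begin{remark}
The step that is special to $\C^2$ is Lemma \ref{disc}. When $z$ ranges over $\C^n$ with $n\ge2$, a set obeying the maximum principle, such as a complex curve, need not have a dense projection to the $z$-space.
\end{remark}

\end{document}
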